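\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\bbA}{\mathbb A}\nc{\bbG}{\mathbb G}\nc{\bbH}{\mathbb H}
\nc{\bbP}{\mathbb P}\nc{\bbQ}{\mathbb Q}\nc{\bbZ}{\mathbb Z}
\nc{\calA}{\mathcal A}\nc{\calF}{\mathcal F}\nc{\calG}{{\mathcal G}}
\nc{\calH}{\mathcal H}\nc{\calK}{\mathcal K}\nc{\calM}{\mathcal M}
\nc{\calO}{{\mathcal O}}\nc{\calP}{\mathcal P}\nc{\calZ}{\mathcal Z}
\nc{\Ql}{\bar{\mathbb Q}_\ell}
\nc{\sF}{{\bar F}}\nc{\sk}{{\bar k}}\nc{\sO}{{\bar{\mathcal O}}}
\nc{\bF}{{\breve F}}\nc{\bO}{{\breve{\mathcal O}}}\nc{\bM}{\breve M}
\nc{\Gr}{\mathrm{Gr}}\nc{\Fl}{{\mathcal F\!\ell}}\nc{\IC}{\mathrm{IC}}
\nc{\GL}{\mathrm{GL}}\nc{\ucG}{\underline{\mathcal G}}
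\nc{\tr}{\on{tr}}\nc{\Ind}{\on{Ind}}\nc{\Norm}{\on{Norm}}\nc{\dist}{\on{dist}}
\nc{\la}{\lambda}\nc{\La}{\Lambda}\nc{\Ga}{\Gamma}
\nc{\lan}{\langle}\nc{\ran}{\rangle}
\nc{\tss}{\tau^{\mathrm{ss}}_{\{\mu\}}}\nc{\zss}{z^{\mathrm{ss}}_{\{\mu\}}}
\nc{\pot}[1]{[\![#1]\!]}\nc{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title[A short proof of the test function conjecture]{A short proof of the test function conjecture\\ for parahoric local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haines and Richarz on the semi-simple trace of Frobenius on the nearby cycles of a parahoric local model. The centrality of this function, its spectral description and its integrality all follow from one formula for its sums over horospheres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The modular curve of level $\Ga_0(p)$ acquires nodes modulo $p$. When its points over a field with $q$ elements are counted for the semi-simple zeta function, a node with rational branches receives the weight $1-q$. For more general Shimura varieties with parahoric level, the singularities are described by the \emph{local models} of Pappas and Zhu \cite{PZ13}, and the weights are the semi-simple traces of Frobenius on the nearby cycles. The test function conjecture of Haines and Kottwitz \cite[Conj 6.1.1]{Hai14} predicts that these weights form an explicit central element of the parahoric Hecke algebra. For local models it was proved by Haines and Richarz \cite{HR21}. The purpose of this note is to give a shorter proof of their theorem, in the same generality.

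\subsection{Formulation of the main result}
Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $G$ be a connected reductive $F$-group with a parahoric model $\calG$. If $F$ has characteristic zero, we require $G$ to split over a tamely ramified extension. Let $\{\mu\}$ be any conjugacy class of geometric cocharacters, defined over a finite separable extension $E/F$. Write $E_0/F$ for the maximal unramified subextension and $k_E$ for the residue field of $E$, of cardinality $q_E$.

Let $M_{\{\mu\}}$ be the local model over $\calO_E$, as defined in \cite{PZ13} in mixed characteristic and in \cite{Zhu14,Ri16} in equal characteristic, cf.~\S\ref{sec:BDrecall}. Its generic fiber is the Schubert variety of $\{\mu\}$ in the affine Grassmannian, of dimension $d$, say. Choose a prime $\ell\neq p$ and $q^{1/2}\in\Ql$, and let $\IC=j_{!*}\Ql[d](d/2)$ be the intersection complex of the generic fiber. With $\Phi$ a geometric Frobenius of $E$ and $\Psi$ the functor of nearby cycles, put
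\[
\tss(x)=(-1)^d\tr^{\mathrm{ss}}\big(\Phi\,|\,\Psi(\IC)_{\bar x}\big),\qquad x\in M_{\{\mu\}}(k_E).
\]
The special fiber lies in the affine flag variety of a parahoric group scheme $\calG'$ over $k_E\pot t$, and $\tss$ is an element of the Hecke algebra of $\calG'$. In equal characteristic $\calG'=\calG_{\calO_{E_0}}$. In mixed characteristic $\calG'$ is the function field analogue of $\calG_{\calO_{E_0}}$, and as in \cite{HR21} the centers of the two Hecke algebras are identified through their Bernstein isomorphisms, cf.~\S\ref{sec:satake}.

\medskip
\noindent\textbf{Main Theorem} (Haines--Richarz).
{\it i\textup{)} The function $\tss$ is central. It equals the unique element $\zss$ of the center $\calZ(G(E_0),\calG(\calO_{E_0}))$ whose eigenvalue on $\pi^{\calG(\calO_{E_0})}$ is
\[
\tr\Big(s(\pi)\;\big|\;\Ind_{{}^LG_E}^{{}^LG_{E_0}}(V_{\{\mu\}})^{1\rtimes I_{E_0}}\Big)
\]
for each irreducible smooth $\Ql$-representation $\pi$ of $G(E_0)$ with $\pi^{\calG(\calO_{E_0})}\neq0$. Here $s(\pi)$ is the Satake parameter of \cite{Hai15}, and $V_{\{\mu\}}$ is the representation of ${}^LG_E$ of highest weight $\{\mu\}$.\smallskip\\
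ii\textup{)} The functions $q_E^{d/2}\tss$ and $q_E^{d/2}\zss$ are $\bbZ$-valued, and they depend neither on $\ell$ nor on $q^{1/2}$.}

\subsection{Relation to earlier proofs}
Split and unramified groups were treated by Gaitsgory \cite{Ga01}, Haines and Ng\^o \cite{HN02}, and Pappas and Zhu \cite{PZ13}. The general proof in \cite{HR21} starts from the centrality of nearby cycles for convolution \cite{Ga01,Zhu14,PZ13}. It then relates the fixed points and attractors of a $\bbG_m$-action to the Beilinson--Drinfeld Grassmannians of a Levi and a parabolic subgroup, and builds constant term functors. These commute with nearby cycles by Richarz's extension \cite{Ri19} of Braden's theorem \cite{Br03} to general bases. The theorem is thereby reduced to a minimal Levi subgroup, transferred to its quasi-split inner form, and reduced again to a torus. Part ii) is a separate calculation with Bernstein elements. The extensions to other local models in \cite{HR20} and \cite[\S8]{AGLR} follow this method.

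We keep the basic idea of \cite{HR21}, which is to compare the attractors of a $\bbG_m$-action in the two fibers. We do not need the centrality theorem, Braden's theorem, the geometry of attractor ind-schemes, the constant term functors, or any of the reductions. No result of \cite{HR21} is used. Besides \'etale cohomology and Bruhat--Tits theory, the inputs are the construction of the local model, the geometric Satake equivalence over a field, and the Bernstein isomorphism.

Three ingredients have close precedents. Lemma \ref{lem:contraction} and its proof are a version of Braden's contraction lemma \cite[Lem 6]{Br03}, cf.~\cite[Prop 2.12]{Ri19}. Proposition \ref{prop:nearby} could also be deduced from \cite[Thm 3.3]{Ri19}; we observe that for projective schemes it follows at once from the contraction lemma. Lemma \ref{lem:support} is an integral analogue of the support theorems for horocycle transforms on hyperbolic spaces and trees \cite{He10,CCC00}, and of the triangularity argument in \cite[\S1.6]{HKP10}.

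\subsection{Strategy of proof}
The construction of local models commutes with unramified base change. So we replace $F$ by $E_0$, and \emph{assume from now on that $E/F$ is totally ramified.}

Let $P=MN$ be a minimal parabolic subgroup, where $M$ centralizes a maximal split torus $A$ whose apartment contains the facet of $\calG$. The $N(F)$-orbits in $Y=G(F)/\calG(\calO_F)$ are called \emph{horospheres}. They are indexed by the set $Y_A=\Norm_G(A)(F)\cdot e$, where $e$ is the base point. The quotient $\La$ of $M(F)$ by its parahoric subgroup acts freely on $Y_A$. Each $\nu\in\La$ is a character of $Z(\widehat M)^{I_F}$, and so defines an eigenspace $V_P(\nu)\subset V_{\{\mu\}}$; see \S\ref{sec:notation} for details. Put
\begin{equation}\label{eq:c}
c_P(\nu)=\tr\big(q^\rho\,\Phi\;|\;V_P(\nu)^{I_E}\big).
\end{equation}
We mark with a prime the objects attached to $\calG'$ and to its ground field $F'=k_E\rpot t$.

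\medskip
\noindent\textbf{Theorem A.} {\it For every parabolic subgroup $P=MN$ with Levi factor $M$ and every $x\in Y'_A$,
\[
\sum_{y\in N'(F')\cdot x}\tss(y)=
\begin{cases}c_P(\nu)&\text{if $x=\nu\cdot e$ with $\nu\in\La$,}\\ 0&\text{if $x\notin\La\cdot e$.}\end{cases}
\]}

At Iwahori level and over an algebraically closed residue field, the corresponding statement on cohomology groups is in \cite[Thm 4]{AB09} and \cite[\S6]{HR21}. The constant term only records the first case of the formula. The point here is to use both cases, and all $P$ at once. The proof has three steps.\smallskip\\
{\it a\textup{)} The cohomology of an attractor is the same in both fibers.} So the sum in Theorem A is a trace of Frobenius in the generic fiber.\smallskip\\
{\it b\textup{)} In the generic fiber this cohomology is a Galois subquotient of $V_{\{\mu\}}$.} This computes the trace, whether or not $G$ is quasi-split.\smallskip\\
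{\it c\textup{)} Sums over horospheres are matrix coefficients on the principal series.} So Theorem A says that $\tss$ acts there by the predicted scalars. These sums also determine a function with values in \emph{any} abelian group. For $\Ql$ this gives centrality, and for $\Ql/\bbZ$ it gives integrality.

\medskip
\noindent\textbf{Example.} Let $G=\GL_2(D)$ for a central division algebra $D$ of dimension $n^2$, let $\calG$ be an Iwahori model, and let $\mu=(1,0,\dots,0)$. Put $a=1+q+\dots+q^{n-1}$. Then $\La=\bbZ^2$, and $q^{d/2}c_P$ is supported on the two basis vectors, with values $aq^n$ and $a$. Each basis vector defines an Iwahori orbit with $q^n$ points, and between the two lies an orbit with one point. Give the first two orbits the value $a$ and the third the value $a(1-q^n)$. Three horospheres meet these orbits, with sums $aq^n$, $a$ and $a(q^n-1)+a(1-q^n)=0$. Hence this function is $q^{d/2}\tss$. For $n=1$ we recover the weight $1-q$ of a node.

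\subsection{Overview}
Step a) is carried out in \S\ref{sec:Gm} and step b) in \S\ref{sec:Gr}. In \S\ref{sec:Fl} we identify horospheres with the rational points of attractors, and in \S\ref{sec:BD} we prove Theorem A. Step c) is the subject of \S\ref{sec:test}.

\subsection{Notation}\label{sec:notation}
Write $\calO$, $k$, $\varpi$ for the ring of integers, the residue field and a uniformizer of $F$. Let $\sF$ be a separable closure with valuation ring $\sO$, and let $\bF$ be the completed maximal unramified extension, with valuation ring $\bO$. The Galois and inertia groups are $\Ga_E\subset\Ga_F$ and $I_E\subset I=I_F$. The element $\Phi\in\Ga_E$ is a geometric Frobenius for both fields, and it acts on $\Ql(1/2)$ by $q^{-1/2}$.

Let $K=\calG(\calO)$, let $\mathbf f$ be its facet in the reduced building, and let $A$, $M$, $Y$, $Y_A$ be as above. Choose a maximal $\bF$-split torus $S\supset A$ defined over $F$. Its centralizer $T$ is a maximal torus. Let $W_0$ be the Weyl group of $A$, and $\calP$ the set of parabolic $F$-subgroups $P=MN$ with Levi factor $M$. The Kottwitz map $\kappa_M\colon M(\bF)\to\pi_1(M)_I$ is normalized to be the valuation for $\bbG_m$. Let $\bM_1$ be its kernel and $M_1=\bM_1\cap M(F)$. Then $\kappa_M$ identifies $\La=M(F)/M_1$ with $\pi_1(M)_I^\Phi$.

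Let $\widehat G\supset\widehat T$ be the pinned dual group over $\Ql$, let $2\rho\in X_*(\widehat T)$ be the sum of its positive coroots, and put $q^\rho=(2\rho)(q^{1/2})$. The representation $V=V_{\{\mu\}}$ of ${}^LG_E=\widehat G\rtimes\Ga_E$ is the irreducible $\widehat G$-module of highest weight $\{\mu\}$, with $\Ga_E$ acting trivially on the highest weight line \cite[\S6.1]{Hai14}. Its weight spaces are denoted $V(\la)$.

Let $P\in\calP$. A Borel subgroup $B\subset P_\sF$ together with a maximal torus of $B\cap M_\sF$ identifies $X^*(\widehat T)$ with the cocharacter group of that torus. This gives a map
\[
r_P\colon X^*(\widehat T)\longrightarrow\pi_1(M)_I.
\]
All such pairs are conjugate under $M(\sF)$, so $r_P$ depends only on $P$. Hence it is Galois equivariant, and $r_{wP}=w\circ r_P$ for $w\in W_0$. For $\nu\in\La$, the space $V_P(\nu)$ is the sum of the $V(\la)$ with $r_P(\la)=\nu$. It is stable under $\widehat T\rtimes\Ga_E$, and
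\begin{equation}\label{eq:W}
c_{wP}(w\nu)=c_P(\nu).
\end{equation}

\subsection{Conventions on parahoric subgroups}
We use the following facts from Bruhat--Tits theory.
\begin{itemize}
\item[(P1)] The group $K$ consists of the elements of $G(F)\cap\ker\kappa_G$ which fix one point, equivalently all points, of $\mathbf f$ (\cite[Prop 3]{HRa08}, \cite[\S4.1]{HRo10}). Note that $N(F)\subset\ker\kappa_G$.
\item[(P2)] If the facet of a parahoric subgroup lies in the apartment of $A$, then each of its orbits in $Y$ meets $Y_A$ \cite[Prop 8, Rmk 9]{HRa08}. Each $N(F)$-orbit meets $Y_A$ in exactly one point (\cite[7.3.1]{BT72} and (P1)). The same holds over $\bF$, for $S$ and the Borel subgroups containing it.
\item[(P3)] A parahoric subgroup of $G(\bF)$ with facet in the apartment of $S$ meets $M(\bF)$ in a parahoric subgroup, again with facet in the apartment of $S$. Moreover $K\cap M(F)=M_1$ \cite[Lem 4.1.1, 4.2.1]{HRo10}. In particular, $\La$ acts freely on $Y_A$.
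\end{itemize}

\section{\texorpdfstring{$\bbG_m$}{Gm}-actions and nearby cycles}\label{sec:Gm}

\subsection{Attractors}\label{sec:attr}
Let $R$ be a local ring in which $\ell$ is invertible, and let $L=\bigoplus_iL_i$ be a graded finite free $R$-module. Let $a\in\bbG_m$ act on $L_i$ by $a^i$, and let $X$ be a $\bbG_m$-stable closed subscheme of the space of lines $\bbP(L)$. Put
\[
X_{\geq i}=X\cap\bbP(L_{\geq i}),\qquad X^0_i=X\cap\bbP(L_i),\qquad X^0=\coprod\nolimits_iX^0_i.
\]
Thus $X^0$ is the fixed locus. For a geometric point $x$ write $\lim x=\lim_{a\to0}a\cdot x$. On $X_{\geq i}\setminus X_{\geq i+1}$ this limit is given by the linear projection to $\bbP(L_i)$.

Let $C\subset X^0$ be open and closed. Its \emph{attractor} $C^+$ consists of the points with limit in $C$. If $C\subset X_i^0$, then $C^+$ is open and closed in $X_{\geq i}\setminus X_{\geq i+1}$. In general we regard $C^+$ as the disjoint union of the schemes $(C\cap X^0_i)^+$.

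We call a complex on $X$ \emph{equivariant} if its pullbacks to $\bbG_m\times X$ along the action and along the projection are isomorphic.

\begin{lem}[Contraction]\label{lem:contraction}
Let $Z=X_{\geq i}$ and $U=X\setminus\bbP(L_{<i})$. For every equivariant $\calF\in D^+(X,\bbZ/\ell^m)$, the restriction map $R\Ga(U,\calF)\to R\Ga(Z,\calF)$ is an isomorphism.
\end{lem}

\begin{proof}
Replacing $\calF$ by the extension by zero of $\calF|_{X\setminus Z}$, we may assume that $\calF|_Z=0$. We must then show that $R\Ga(U,\calF)=0$.

Let $\widetilde U\subset\bbA^1\times U\times X$ be the closure of the graph $\{(b,x,y)\mid b\in\bbG_m,\ y=b^{-1}\cdot x\}$, with projections $g\colon\widetilde U\to\bbA^1\times U$ and $h\colon\widetilde U\to X$. The map $g$ is proper, and it is an isomorphism over $\bbG_m\times U$. Take coordinates with respect to a homogeneous basis of $L$, with weights $n_\alpha$. On $\widetilde U$ we have
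\[
x_\alpha y_\beta=b^{\,n_\alpha-n_\beta}x_\beta y_\alpha\qquad\text{whenever }n_\alpha\geq i>n_\beta.
\]
At each point of $U$ some such $x_\alpha$ is nonzero. Hence $h$ maps the fiber $b=0$ into $Z$. In particular $h(\widetilde U)\subset U$, and $h^*\calF$ vanishes on that fiber.

By proper base change and equivariance, $Rg_*h^*\calF$ is the extension by zero of $\on{pr}_U^*\calF$ from $\bbG_m\times U$. So there is a distinguished triangle
\[
R\Ga(\widetilde U,h^*\calF)\longrightarrow R\Ga(\bbA^1\times U,\on{pr}_U^*\calF)\longrightarrow R\Ga(\{0\}\times U,\calF).
\]
The second arrow is an isomorphism by homotopy invariance \cite[XV, 2.2]{SGA4}, so the first term vanishes. Since $h\colon\widetilde U\to U$ has the section $x\mapsto(1,x,x)$, the complex $R\Ga(U,\calF)$ is a retract of that term.
\end{proof}

\subsection{Nearby cycles}
Now let $R=\calO_E$.

\begin{prop}\label{prop:nearby}
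Let $\calA\in D^b_c(X_E,\bbZ_\ell)$ be equivariant, and let $C\subset X^0$ be open and closed. There are $\Ga_E$-equivariant isomorphisms
\[
\bbH^n_c(C^+_\sk,\Psi\calA)\simeq\bbH^n_c(C^+_\sF,\calA),\qquad n\in\bbZ.
\]
\end{prop}

\begin{proof}
The maps below are natural in $\calA$, so we may work modulo $\ell^m$ and pass to the limit. Let $\calK$ be the derived direct image of $\calA_\sF$ along $X_\sF\to X_\sO$. It is equivariant by smooth base change, and its restriction to $X_\sk$ is $\Psi\calA$. For $D\subset X$ locally closed, let $\calK_D$ be the extension by zero of $\calK|_{D_\sO}$. Since $X$ is proper, restriction to the two fibers gives $\Ga_E$-equivariant maps
\[
R\Ga_c(D_\sk,\Psi\calA)\longleftarrow R\Ga(X_\sO,\calK_D)\overset{\gamma_D}{\longrightarrow}R\Ga_c(D_\sF,\calA).
\]
The left map is an isomorphism by proper base change.

Let $D=X_{\geq i}$. Lemma \ref{lem:contraction}, applied over $\sO$ and over $\sF$, identifies $\gamma_D$ with the restriction map $R\Ga(U_\sO,\calK)\to R\Ga(U_\sF,\calA)$. This is an isomorphism by the definition of $\calK$. By the excision triangle, $\gamma_D$ is then an isomorphism for $D=X_{\geq i}\setminus X_{\geq i+1}$. Passing to a direct summand, the same holds for $D=(C\cap X_i^0)^+$. Now sum over $i$.
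\end{proof}

\section{Affine Grassmannians}\label{sec:Gr}
Let $\Gr_G=LG/L^+G$ be the affine Grassmannian over $F$, formed with a variable $z$. In this section $X\subset\Gr_{G,E}$ is the Schubert variety of $\{\mu\}$. Fix $P=MN\in\calP$ and a Borel subgroup $B$ with $T_\sF\subset B\subset P_\sF$, with unipotent radical $U_B$. We use $B$ to identify $X_*(T)=X^*(\widehat T)$. Each $\la\in X_*(T)$ defines a point $z^\la\in\Gr_G(\sF)$ and an orbit $S_\la=LU_B\cdot z^\la$.

\subsection{The geometric Satake isomorphism}
We quote the following theorem. Parts i) and ii) are in \cite[Prop 3.1, Thm 3.5, Thm 3.6, \S7]{MV07}; see \cite[\S5.3]{Zhu17} for arbitrary ground fields. Part iii) is in \cite{RZ15}; see also \cite[\S5.5]{Zhu17}.

\begin{thm}\label{thm:satake}
i\textup{)} The $S_\la$ partition $\Gr_{G,\sF}$ into locally closed subsets, and $\overline{S_\la}=\bigcup_{\la'\leq\la}S_{\la'}$. One has $\bbH^n_c(S_\la,\IC)=0$ unless $n=\lan2\rho,\la\ran$.\smallskip\\
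ii\textup{)} The space $\bbH^*(X_\sF,\IC)$ is the irreducible $\widehat G$-module of highest weight $\{\mu\}$. Its $\la$-weight space lies in degree $n=\lan2\rho,\la\ran$, and the projection onto it is the map $\bbH^n(X_\sF,\IC)\to\bbH^n(\overline{S_\la},\IC)\simeq\bbH^n_c(S_\la,\IC)$.\smallskip\\
iii\textup{)} The actions of $\widehat G$ and of $\Ga_E$ on $\bigoplus_n\bbH^n(X_\sF,\IC)(n/2)$ combine to an action of ${}^LG_E$.
\end{thm}

As $X$ is geometrically irreducible of dimension $d$, the highest weight line $\bbH^d(X_\sF,\IC)(d/2)$ is the trivial Galois module. So the representation in iii) is $V$. We grade $V$ by placing $V(\la)$ in degree $\lan2\rho,\la\ran$.

\subsection{Cohomology of attractors}
Choose $\theta\in X_*(A)$ which is positive on the roots of $A$ in $N$. It defines a $\bbG_m$-action on $\Gr_G$ through $\bbG_m\subset L^+\bbG_m\to L^+G$. For a geometric point $n$ of $LN$, the map $a\mapsto\theta(a)n\theta(a)^{-1}$ extends to a morphism $\bbA^1\to LN$ which sends $0$ to $1$. Therefore
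\begin{equation}\label{eq:lim}
\lim(n\cdot y)=y\qquad\text{for every fixed point $y$.}
\end{equation}
Fix an equivariant embedding $X\subset\bbP(L)$ over $E$ as in \S\ref{sec:attr}; one is given in \S\ref{sec:BDrecall}.

\begin{prop}\label{prop:generic}
Let $C\subset X^0$ be open and closed. Then $V_C=\bigoplus_{z^\la\in C}V(\la)$ is $\Ga_E$-stable, and there is an isomorphism of graded $\Ga_E$-modules
\[
\bigoplus\nolimits_n\bbH^n_c(C^+_\sF,\IC)(n/2)\simeq V_C.
\]
All weights $\la$ of $V$ satisfy $z^\la\in X$ and $\lan2\rho,\la\ran\equiv d\pmod 2$.
\end{prop}

\begin{proof}
Write a geometric point of $S_\la\cap X$ as $y=nu\cdot z^\la$, with $n\in LN$ and $u\in L(U_B\cap M)$. By \eqref{eq:lim} we have $\lim y=u\cdot z^\la$. A regular $B$-dominant cocharacter of $T$ preserves $X^0_\sF$ and contracts $u\cdot z^\la$ to $z^\la$. Thus $z^\la\in X$, and $\lim y$ lies in the same connected component of $X^0$ as $z^\la$. It follows that every attractor is geometrically a union of sets $S_\la\cap X$. Since $X_\sF$ is connected, $z^\la\in X$ forces $\la-\mu$ to lie in the coroot lattice, so that $\lan2\rho,\la\ran\equiv d\pmod 2$. With Theorem \ref{thm:satake} ii) this gives the last assertion.

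Let $Z\subset X_\sF$ be any closed union of sets $S_\la\cap X$, and let $Z_n\subset Z$ be the closed union of those with $\lan2\rho,\la\ran\leq n$. By Theorem \ref{thm:satake} i) and parity, the maps
\[
\bbH^n(Z,\IC)\longrightarrow\bbH^n(Z_n,\IC)\longleftarrow\bbH^n_c(Z_n\setminus Z_{n-1},\IC)=\bigoplus_{z^\la\in Z,\ \lan2\rho,\la\ran=n}\bbH^n_c(S_\la,\IC)
\]
are isomorphisms. They commute with restriction to a smaller $Z$. By Theorem \ref{thm:satake} ii), the restriction map $V\to\bigoplus_n\bbH^n(Z,\IC)(n/2)$ is therefore surjective, with kernel $\bigoplus_{z^\la\notin Z}V(\la)$. If $Z$ is defined over $E$, this map is $\Ga_E$-equivariant. As $\Ga_E$ permutes the weight spaces of $V$, the subspace $\bigoplus_{z^\la\in Z}V(\la)$ is then $\Ga_E$-stable as well.

We may assume that $C\subset X^0_i$. Apply the above to the closed sets $C^+\cup X_{\geq i+1}$ and $X_{\geq i+1}$, which are unions of attractors and are defined over $E$. The restriction map from the first to the second is surjective on cohomology, and its kernel is $V_C$. By the excision sequence, this kernel is also $\bigoplus_n\bbH^n_c(C^+_\sF,\IC)(n/2)$.
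\end{proof}

\section{Affine flag varieties}\label{sec:Fl}
In this section $F=k\rpot t$, and $\Fl_\calG=LG/L^+\calG$ is the affine flag variety over $k$. We have $\Fl_\calG(\sk)=G(\bF)/\calG(\bO)$, and $\Fl_\calG(k)=Y$ by Lang's theorem. Recall that the affine flag variety of any parahoric group scheme is ind-projective \cite[Thm A]{Ri16}, and that its geometric connected components are the fibers of the Kottwitz map \cite[Thm 5.1]{PR08}.

Let $P$ and $\theta$ be as in \S\ref{sec:Gr}. The cocharacter $\theta$ extends to $\calG$ and defines a $\bbG_m$-action on $\Fl_\calG$, for which \eqref{eq:lim} again holds. Let $X\subset\Fl_\calG$ be a projective $L^+\calG$-stable closed subscheme, with fixed locus $X^0$.

\begin{lem}\label{lem:special}
Let $x\in Y_A$.\smallskip\\
i\textup{)} The point $x$ is fixed, and $\{y\in Y\mid\lim y=x\}=N(F)\cdot x$.\smallskip\\
ii\textup{)} The only $k$-rational point of the orbit $\bM_1\cdot x$ is $x$.\smallskip\\
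iii\textup{)} For $m\in M(\bF)$, one has $m\cdot e\in\bM_1\cdot x$ if and only if $\kappa_M(m)\in\La$ and $x=\kappa_M(m)\cdot e$.\smallskip\\
iv\textup{)} The set $(\bM_1\cdot x)\cap X(\sk)$ is the set of $\sk$-points of an open and closed subscheme of $X^0$.
\end{lem}

\begin{proof}
Put $\breve Y_S=\Norm_G(S)(\bF)\cdot e$. The group $\theta(\sk^\times)$ lies in every parahoric subgroup whose facet is in the apartment of $S$, and it is central in $M(\bF)$. So it fixes $M(\bF)\cdot Y_A$ and $M(\bF)\cdot\breve Y_S$ pointwise. Part i) now follows from (P2) and \eqref{eq:lim}.

By (P3), the stabilizer in $M(\bF)$ of a point $y\in\breve Y_S$ is a parahoric subgroup $\calM_y(\bO)\subset\bM_1$. Put $Q=\calM_e(\bO)$. For ii) we may assume that $x=e$, because $\Norm_G(A)(F)$ normalizes $\bM_1$. By Lang's theorem for $Q$, every rational point of $\bM_1/Q$ comes from $M_1$, and $M_1$ fixes $e$.

For iii), note that $\kappa_M$ gives a Frobenius equivariant bijection from the set of $\bM_1$-orbits in $M(\bF)\cdot e$ onto $\pi_1(M)_I$. If the orbit of $m\cdot e$ contains the rational point $x$, then $\nu=\kappa_M(m)$ lies in $\La$. The orbit then also contains $\nu\cdot e$, and $x=\nu\cdot e$ by ii). The converse is clear.

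It remains to prove iv). By (P2) over $\bF$ we have $\Fl_\calG(\sk)=N(\bF)M(\bF)\cdot\breve Y_S$. So the set of fixed points is $M(\bF)\cdot\breve Y_S$, by \eqref{eq:lim}. This set equals $Q\cdot\breve Y_S$, by (P2) for the group $M$ over $\bF$. Now $X_\sk$ is a finite union of Schubert varieties, so it contains only finitely many points of $\breve Y_S$. Hence $X^0(\sk)$ is a finite union of orbits $Q\cdot y$ with $y\in\breve Y_S$.

Consider the closure of the $Q$-orbit of the base point in $LM/L^+\calM_y$. It is a connected projective variety, so its points lie in $\bM_1/\calM_y(\bO)$. Its image under $m\mapsto m\cdot y$ is closed. Hence the closure of $Q\cdot y$ lies in $\bM_1\cdot y$. Thus the $\bM_1$-orbits cut $X^0(\sk)$ into finitely many disjoint closed subsets, which are therefore open. The subset cut out by $\bM_1\cdot x$ is Frobenius stable, so it is defined over $k$.
\end{proof}

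\section{Beilinson--Drinfeld Grassmannians}\label{sec:BD}

\subsection{Recollections on local models}\label{sec:BDrecall}
The Beilinson--Drinfeld Grassmannian $\Gr_\calG$ is the sheaf on $\calO$-algebras associated with $R\mapsto\ucG(R\rpot z)/\ucG(R\pot z)$, for a certain smooth affine group scheme $\ucG$ over $\calO\pot z$. In mixed characteristic, $\ucG$ is the base change of the $\calO[u]$-group scheme of \cite[Thm 4.1]{PZ13} along $u\mapsto\varpi+z$. In equal characteristic, it is the base change of $\calG$ along the $k$-algebra map $k\pot\varpi\to\calO\pot z$, $\varpi\mapsto\varpi+z$. (The curve used in \cite{Zhu14,Ri16} enters only through its completed local ring.) We use the following properties of the construction.

\begin{itemize}
\item[(L1)] The reduction of $\ucG$ modulo $\varpi$ is a parahoric group scheme $\calG'$ over $k\pot t$, where $t$ is the image of $z$. Call its generic fiber $G'$. The tori $A\subset S\subset T$ extend to subgroup schemes of $\ucG$, the first of them to a split torus, and these reduce to the corresponding tori of $G'$. The root data of $(G,T)$ and $(G',T')$ are identified, compatibly with inertia and Frobenius. See \cite[\S\S3--4]{PZ13}; in equal characteristic there is nothing to prove. In particular $G$ and $G'$ have the same $\pi_1(M)_I$, $\La$, $W_0$, $\calP$ and $r_P$.
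\item[(L2)] The sheaf $\Gr_\calG$ is an ind-projective $\calO$-ind-scheme. Its fibers, with their loop group actions, are $\Gr_G$ and $\Fl_{\calG'}$ (\cite[Prop 6.5, Cor 6.6]{PZ13}, \cite[\S2]{Ri16}). Here one identifies the reductive group $\ucG_{F\pot z}$ and its maximal torus with $(G,T)_{F\pot z}$ by an isomorphism lifting the identity. The choice does not affect Schubert varieties.
\item[(L3)] For $\la\in X_*(T)$, the point $z^\la$ specializes to $t_\la\cdot e$, where $t_\la\in T'(\bF')$ has as Kottwitz invariant the class of $\la$ in $X_*(T)_I$ (\cite[Lem 9.8]{PZ13}, \cite[Lem 2.21]{Ri16}).
\item[(L4)] There is a closed embedding $\ucG\subset\GL_n$ with quasi-affine quotient (\cite[Cor 11.7]{PZ13}, \cite[Prop 1.3]{PR08}). It induces an immersion $\Gr_\calG\to\Gr_{\GL_n}$ \cite[Prop 1.2.6]{Zhu17}, which is closed by (L2).
\end{itemize}

From now on $X=M_{\{\mu\}}$. By definition this is the flat closure of the Schubert variety of $\{\mu\}$ in $\Gr_\calG\otimes\calO_E$. By flatness it is stable under $L^+\ucG$. By (L4) it embeds into a Grassmannian of the $\calO_E$-module $(z^{-m}\calO_E\pot z/z^m\calO_E\pot z)^n$ for large $m$, and $L^+\ucG$ acts linearly on this module. The Pl\"ucker map therefore gives an $L^+\ucG$-equivariant closed embedding $X\subset\bbP(L)$ over $\calO_E$, for a linear action on $L$.

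We extend $\tss$ by zero to $Y'=\Fl_{\calG'}(k)$. By smoothness, each element of $K'=\calG'(k\pot t)$ lifts to $\ucG(\calO\pot z)$. The lift is an automorphism of $X$ over $\calO_E$ which preserves $\IC$. Hence $\tss$ is $K'$-invariant.

\subsection{Proof of Theorem A}
Fix $P\in\calP$ and $x\in Y'_A$, and choose $B$ and $\theta$ as in \S\ref{sec:Gr}. By (L1), $\theta$ extends to $\ucG$ and defines a $\bbG_m$-action on $L$, that is, a grading. So we are in the situation of \S\ref{sec:Gm}. On the fibers of $X$ we obtain the actions of \S\ref{sec:Gr} for $G$ and of \S\ref{sec:Fl} for $G'$.

By Lemma \ref{lem:special} iv), the orbit $\bM'_1\cdot x$ cuts out an open and closed subscheme of $X^0_k$, possibly empty. Since $X^0$ is proper over the henselian ring $\calO_E$, this subscheme is the special fiber of an open and closed subscheme $C\subset X^0$ \cite[18.5.19]{EGA4}. The limit of a rational point is rational, so Lemma \ref{lem:special} i) and ii) give
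\[
C^+(k)=(N'(F')\cdot x)\cap X(k).
\]
Proposition \ref{prop:nearby} applies to $\IC$, which is the tensor product of the equivariant complex $j_{!*}\bbZ_\ell[d]$ with $\Ql(d/2)$. We use in turn the Grothendieck--Lefschetz formula for semi-simple traces \cite[\S3.1]{HN02}, Proposition \ref{prop:nearby} and Proposition \ref{prop:generic}:
\begin{align*}
\sum_{y\in N'(F')\cdot x}\tss(y)&=(-1)^d\tr^{\mathrm{ss}}\big(\Phi\,|\,R\Ga_c(C^+_\sk,\Psi(\IC))\big)\\
&=(-1)^d\tr^{\mathrm{ss}}\big(\Phi\,|\,R\Ga_c(C^+_\sF,\IC)\big)\;=\;\tr\big(q^\rho\,\Phi\,|\,V_C^{I_E}\big).
\end{align*}
In the last step the signs cancel because all degrees $n$ are congruent to $d$ modulo $2$. Removing the twist $(n/2)$ multiplies $\Phi$ by $q^{n/2}$, which is the action of $q^\rho$ in degree $n$.

It remains to determine $V_C$. Let $\la$ be a weight of $V$, so that $z^\la\in X^0(\sF)$. Then $z^\la$ lies in $C$ if and only if its specialization $t_\la\cdot e$ lies in $\bM'_1\cdot x$. By (L3) we have $\kappa_{M'}(t_\la)=r_P(\la)$. By Lemma \ref{lem:special} iii), the condition means that $r_P(\la)\in\La$ and $x=r_P(\la)\cdot e$. Hence $V_C=V_P(\nu)$ if $x=\nu\cdot e$, and $V_C=0$ if $x\notin\La\cdot e$. \qed

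\section{Application to the test function conjecture}\label{sec:test}

\subsection{Sums over horospheres}
This subsection and the next hold over any local field, and we apply them to both $G$ and $G'$. For a finitely supported function $f$ on $Y$ with values in an abelian group, put
\[
f_P(x)=\sum_{y\in N(F)\cdot x}f(y),\qquad P=MN\in\calP,\ x\in Y_A.
\]

\begin{lem}\label{lem:support}
If $f$ is $K$-invariant and $f_P=0$ for all $P\in\calP$, then $f=0$.
\end{lem}

\begin{proof}
If $M=G$, then $f_P=f$. So assume that $A$ has roots. Fix a point $o\in\mathbf f$, and for $y=g\cdot e\in Y$ put $\bar y=g\cdot o$. In the apartment of $A$, choose an alcove whose closure contains $\mathbf f$. Choose a point $b$ of this alcove such that no root vanishes on any of the countably many vectors $\bar x-b$, $x\in Y_A$.

Suppose that $f\neq0$, and choose $x$ in its support with $\dist(b,\bar x)$ maximal. The Iwahori subgroup of the alcove lies in $K$ and fixes $b$. So by (P2) we may assume that $x\in Y_A$. The ray from $b$ through $\bar x$ has regular direction. Hence there is $P=MN\in\calP$ such that each element of $N(F)$ fixes all sufficiently distant points of this ray.

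Let $y=n\cdot x$ lie in the support of $f$, where $n\in N(F)$. Let $b'$ be a point of the ray beyond $\bar x$ which is fixed by $n$. Then $\dist(\bar y,b')=\dist(\bar x,b')$, so
\[
\dist(b,\bar y)+\dist(\bar y,b')\leq\dist(b,\bar x)+\dist(\bar x,b')=\dist(b,b').
\]
Geodesics in the building are unique, so $\bar y$ lies on the segment $[b,b']$, and $\bar y=\bar x$. By (P1), $n$ fixes $x$. Thus $x$ is the only point of its horosphere in the support of $f$, and $f_P(x)=f(x)\neq0$.
\end{proof}

We view the Hecke algebra $\calH(G(F),K)$, with $K$ of volume $1$, as the space of $K$-invariant finitely supported functions $Y\to\Ql$. For a character $\xi\colon\La\to\Ql^\times$, let $\Ind_P(\xi)$ be the unnormalized induced representation. It consists of the smooth functions $\phi$ on $G(F)$ with $\phi(nmg)=\xi(m)\phi(g)$, and $G(F)$ acts by right translation.

\begin{prop}\label{prop:criterion}
Let $c_P\colon\La\to\Ql$, for $P\in\calP$, be any finitely supported functions satisfying \eqref{eq:W}. For $f\in\calH(G(F),K)$ the following are equivalent.\smallskip\\
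i\textup{)} For all $P$, one has $f_P(\nu\cdot e)=c_P(\nu)$ for $\nu\in\La$, and $f_P$ vanishes outside $\La\cdot e$.\smallskip\\
ii\textup{)} For all $P$ and $\xi$, the function $f$ acts on $\Ind_P(\xi)^K$ by the scalar $\lan c_P,\xi\ran=\sum_\nu c_P(\nu)\xi(\nu)$.\smallskip\\
If these conditions hold, then $f$ is central.
\end{prop}

\begin{proof}
By (P2), restriction identifies $\Ind_P(\xi)^K$ with the space of functions $\phi$ on $Y_A$ such that $\phi(\nu\cdot x)=\xi(\nu)\phi(x)$. We have
\[
(f\phi)(e)=\sum_{y\in Y}f(y)\phi(y)=\sum_{x\in Y_A}f_P(x)\phi(x).
\]
The group $\La$ acts freely on $Y_A$, and its characters separate the elements of $\Ql[\La]$. Taking $\phi$ supported on one $\La$-orbit, we see that i) is equivalent to
\begin{equation}\label{eq:at-e}
(f\phi)(e)=\lan c_P,\xi\ran\,\phi(e)\qquad\text{for all $P$, $\xi$ and $\phi\in\Ind_P(\xi)^K$.}
\end{equation}
In particular ii) implies i). Conversely, let $g\in\Norm_G(A)(F)$ have image $w\in W_0$. The map $\phi\mapsto\phi(g\,\cdot\,)$ is a $G(F)$-isomorphism $\Ind_P(\xi)\to\Ind_{w^{-1}P}(\xi\circ w)$, and $\lan c_{w^{-1}P},\xi\circ w\ran=\lan c_P,\xi\ran$ by \eqref{eq:W}. So \eqref{eq:at-e} for $w^{-1}P$ gives $(f\phi)(g\cdot e)=\lan c_P,\xi\ran\,\phi(g\cdot e)$. This proves ii).

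If $f$ satisfies ii), then its commutator with any element of the Hecke algebra satisfies ii) for the zero functions in place of the $c_P$. By i) and Lemma \ref{lem:support}, this commutator vanishes.
\end{proof}

\subsection{Review of Satake parameters}\label{sec:satake}
The modulus character of $P$ is $\delta_P(\nu)=q^{-\lan2\rho_N,\nu\ran}$, where $2\rho_N$ is the determinant of $M$ on $\on{Lie}N$. It is the same character of $\La$ for $G$ and $G'$. The Bernstein isomorphism \cite[Thm 11.10.1]{Hai14}
\[
\calZ(G(F),K)\overset{\simeq}{\longrightarrow}\Ql[\La]^{W_0},\qquad f\longmapsto\hat f,
\]
is characterized by the property that $f$ acts on $\Ind_P(\delta_P^{1/2}\chi)^K$ by $\hat f(\chi)$, for all characters $\chi$ of $\La$. Its target is the same for $G$ and $G'$. This is the identification of centers in the Main Theorem.

Every irreducible smooth $\pi$ with $\pi^K\neq0$ is a subquotient of $\Ind_P(\xi)$ for some $\xi=\delta_P^{1/2}\chi$ \cite[\S11.5]{Hai14}. Extend $\xi$ to a character of $\pi_1(M)_I$ and compose with $r_P$. This gives an element $\hat\xi\in\widehat T^I$. By definition \cite[\S\S8--9]{Hai15}, the Satake parameter $s(\pi)$ is the $\widehat G^I$-conjugacy class of
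\[
q^\rho\,\hat\xi\rtimes\Phi.
\]
In the notation of loc.\ cit., $q^\rho$ represents the character $\delta_{B^*}^{-1/2}$ attached to the quasi-split inner form, and $q^\rho\hat\xi$ is the normalized transfer of $\chi$.

Since $E/F$ is totally ramified, we have ${}^LG={}^LG_E\cdot(1\rtimes I)$. So evaluation at $1$ identifies the $I$-invariants of $\Ind_{{}^LG_E}^{{}^LG}(V)$ with $V^{I_E}$, as a module over $\widehat G^I\rtimes\Ga_E$. Grade $V^{I_E}$ by $\pi_1(M)_I$ using $r_P$. Then $\Phi$ permutes the graded pieces, and only those indexed by $\La$ contribute to a trace. With $c_P$ as in \eqref{eq:c}, we obtain
\begin{equation}\label{eq:scalar}
\tr\Big(s(\pi)\;\big|\;\Ind_{{}^LG_E}^{{}^LG}(V)^{1\rtimes I}\Big)=\sum_{\nu\in\La}\xi(\nu)\tr\big(q^\rho\,\Phi\,|\,V_P(\nu)^{I_E}\big)=\lan c_P,\xi\ran.
\end{equation}

\subsection{Proof of part i) of the Main Theorem}
Theorem A says that $\tss$ satisfies condition i) of Proposition \ref{prop:criterion} for $G'$. So $\tss$ is central, and for every $P$ its Bernstein transform is $\chi\mapsto\lan c_P,\delta_P^{1/2}\chi\ran$. The corresponding element of $\calZ(G(F),K)$ therefore satisfies condition ii) for $G$. By \eqref{eq:scalar}, it acts on each $\pi^K$ by the required scalar. It is the only central element that does so, because each $\Ind_P(\xi)$ has an irreducible subquotient with nonzero $K$-fixed vectors. \qed

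\subsection{The values of the test function}
We prove part ii). Let $V_P(\nu)_n$ be the part of $V_P(\nu)$ in degree $n$. Then
\[
q^{d/2}c_P(\nu)=\sum_nq^{(d+n)/2}\tr\big(\Phi\,|\,V_P(\nu)_n^{I_E}\big).
\]
The degrees which occur satisfy $n\geq-d$ and $n\equiv d\pmod 2$, so each exponent is a non-negative integer. The pinned group $\widehat G$, its Galois action and the representation $V$ are defined over $\bbQ$, independently of $\ell$. So each trace is that of an automorphism of finite order of a $\bbQ$-vector space, and is an integer. Thus $q^{d/2}c_P(\nu)$ is an integer which depends neither on $\ell$ nor on $q^{1/2}$.

Let $f$ be either $q^{d/2}\tss$ on $Y'$ or $q^{d/2}\zss$ on $Y$. Both $\tss$ and $\zss$ satisfy the conditions of Proposition \ref{prop:criterion}, so each $f_P(x)$ is zero or one of these integers. Lemma \ref{lem:support}, applied to $f$ modulo $\bbZ$, shows that $f$ is $\bbZ$-valued. Two choices of $(\ell,q^{1/2})$ then give two $\bbZ$-valued functions with the same sums over all horospheres. They are equal, again by Lemma \ref{lem:support}. \qed

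\end{document}
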